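\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\title[Gutzmer's formula]{Gutzmer's formula for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermite expansions, Schr\"odinger operators, heat coefficients, weighted Bergman spaces, Poisson semigroup}
\subjclass{Primary: 42C10; Secondary: 32A36, 35J10}

\begin{abstract}
We extend Gutzmer's formula for Hermite expansions to operators $-\Delta+V$ on $\R^n$, and we determine the potentials for which this is possible. A formula exists on some tube if and only if $V$ extends holomorphically to a tube with real part bounded below. It exists on every tube if and only if $V$ is entire with real part bounded below on each tube. Applications to the Poisson semigroup and to complexified eigenfunctions are given.
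\end{abstract}

\maketitle

\section{\bf Introduction}

A Gutzmer formula computes a weighted $L^2$ norm of a holomorphic function from the spectral decomposition of its restriction to the real points. The model is Parseval's identity on a horizontal line, for a periodic function holomorphic in a strip. Versions are due to Lassalle \cite{La} and Faraut \cite{Fa} for symmetric spaces, and to Thangavelu \cite{T1} for Heisenberg groups. The main theorem of \cite{T2} treats the Hermite operator $-\Delta+|x|^2=\sum(2k+n)P_k$. As we recall in Section 4, it is equivalent to
\begin{multline}\label{herm}
\int_{S_r}\int_{\R^n}e^{-2\eta\cdot x}|F(x+iy)|^2\,dx\,d\sigma(\eta,y)\\
=\sum_{k=0}^\infty\frac{k!(n-1)!}{(k+n-1)!}L_k^{n-1}(-2r^2)e^{r^2}\|P_kf\|_2^2 .
\end{multline}
Here $F$ is entire, $f=F|_{\R^n}$, and $d\sigma$ is the normalised measure on the sphere $S_r\subset\R^{2n}$ of radius $r$. The left side integrates $|F|^2$ against a positive weight on the tube
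$$\Omega_r=\{x+iy\in\C^n:|y|<r\}.$$
By Perron's formula, the coefficient on the right is asymptotic to $c\lambda^\kappa e^{2r\sqrt\lambda}$, where $\lambda=2k+n$.

Garg and Thangavelu \cite{GT} later studied the Hermite--Poisson semigroup in this way, and Sen \cite{Se} treated Heisenberg motion groups. Hall and Mitchell \cite{HM} found exact isometry and orthogonality relations on certain compact locally symmetric spaces. All these results depend on a group of symmetries. On a general compact analytic manifold, the theorem of Boutet de Monvel \cite{BM} gives an equivalence of norms on small tubes rather than an identity.

In this paper we show that \eqref{herm} does not depend on symmetry, and we find all the potentials that can replace $|x|^2$. Let $V$ be real, continuous and bounded below on $\R^n$, and let $H=-\Delta+V$ be the self-adjoint operator given by the quadratic form. For a positive function $m$ on the spectrum put $\|f\|_m=\|m(H)^{1/2}f\|_2$ on the domain $\mathcal H_m$ of $m(H)^{1/2}$, and $\|f\|_m=\infty$ for all other $f$. We say that $H$ \emph{has a Gutzmer formula of radius $r$} if there are a positive Borel measure $\mu$ on $\Omega_r$ and a positive continuous function $m$, with
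$$m(\lambda)\sim c\lambda^\kappa e^{2r\sqrt\lambda}\quad(\lambda\to\infty)\qquad\text{for some }c>0,\ \kappa\in\R,$$
such that every $f\in\mathcal H_m$ extends holomorphically to $\Omega_r$ and
\begin{equation}\label{G}
\int_{\Omega_r}|F|^2\,d\mu=\big\|F|_{\R^n}\big\|_m^2\qquad\text{for all $F$ holomorphic on }\Omega_r .
\end{equation}
Let $R(V)\in[0,\infty]$ be the supremum of those $R$ for which $V$ extends holomorphically to $\Omega_R$ with $\re V$ bounded below. It is $0$ if there is no such $R$.

\begin{thm}\label{main}
There are constants $c_n,C_n>0$, depending only on $n$, such that:
\begin{itemize}
\item[(a)] $H$ has a Gutzmer formula of every radius $r<c_nR(V)$;
\item[(b)] if $H$ has a Gutzmer formula of radius $r$, then $V$ extends holomorphically to $\Omega_r$ and $r\le C_nR(V)$.
\end{itemize}
Thus $H$ has a Gutzmer formula of some radius if and only if $R(V)>0$, and of every radius if and only if $R(V)=\infty$.
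\end{thm}

For example, every anharmonic oscillator whose potential is an elliptic polynomial has formulas of all radii, while $-\Delta+x_1^2x_2^2$ has none.

The weights are explicit. Let $A(\tau;z,w)=\sum_{j\ge0}u_j(z,w)\tau^j$, $u_0=1$, be the formal series with holomorphic coefficients for which
$$K=\tau^{-n/2}e^{(z-w)^2/4\tau}A\qquad\text{solves}\qquad\partial_\tau K=(-\Delta_z+V(z))K.$$
Up to sign, the $u_j$ are the heat coefficients of $H$; see \eqref{uj}. For $a>-1$ write
$$\B_a\Big[\sum c_j\tau^j\Big](s)=\sum_j\frac{c_j\,s^{j+a}}{\Gamma(j+a+1)} .$$
We call $f$ \emph{band limited} if it lies in the spectral subspace of $H$ for a bounded interval. Holomorphic extensions of $f,g$ are written $F,G$.

\begin{thm}\label{explicit}
For $0<r<R$ there is $\epsilon=\epsilon(n,r/R)>0$ with the following property. Let $V$ be holomorphic on $\Omega_R$ and real on $\R^n$, and suppose that for some constant $C_V$
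\begin{equation}\label{slow}
|V(x+\zeta)-V(x)|\le\epsilon V(x)+C_V\qquad(x\in\R^n,\ \zeta\in\C^n,\ |\zeta|<R).
\end{equation}
Let $a>-1$ and $b=a+n/2$, and let $\gamma(\tau)$ be a real power series with positive radius of convergence. For $z=x+iy\in\Omega_r$ put
$$W(z)=\pi^{-n/2}\B_a[\gamma(\tau)A(\tau;z,\bar z)](r^2-|y|^2),\qquad m(\lambda)=\B_b[\gamma(\tau)e^{\lambda\tau}](r^2).$$
\begin{itemize}
\item[(i)] Band limited functions extend to $\Omega_r$, and for any two of them $\int_{\Omega_r}F\overline G\,W\,dx\,dy=(f,m(H)g)$.
\item[(ii)] If $W\ge c(r^2-|y|^2)^a$ for some $c>0$, then $m>0$ on the spectrum, every $f\in\mathcal H_m$ extends to $\Omega_r$, and \eqref{G} holds with $d\mu=W\,dx\,dy$.
\item[(iii)] This lower bound holds for $\gamma=e^{M\tau}$ whenever $M$ is large enough. In that case
$$m(\lambda)=\Big(\frac r{\sqrt{\lambda+M}}\Big)^{b}I_b\big(2r\sqrt{\lambda+M}\big)\sim c\,\lambda^{-(2b+1)/4}e^{2r\sqrt\lambda}.$$
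\end{itemize}
\end{thm}

Formula \eqref{herm} is the case $V=|x|^2$ of this theorem, for one choice of $a$ and $\gamma$. For periodic potentials the two theorems give the optimal range of radii. For a general $V$ with $0<R(V)<\infty$, we determine that range only up to the constants $c_n,C_n$.

A few words about the methods and their sources. The weight is Hadamard's series for the wave equation \cite{Ha}, evaluated at the pair $(z,\bar z)$. Part (i) is an integration by parts, in the spirit of the argument for compact groups described in \cite{Hall}. Formula \eqref{uj} below is known; see Harg\'e \cite{Har}, who used it to prove Borel summability. Local Gevrey bounds on analytic manifolds are in \cite{LLT}. We need such bounds with the full radius and with control of the size of $V$. The main difficulties are the positivity of $W$ for unbounded $V$, and the converse. For the converse we use Ovsyannikov's method of scales and a form of Nevanlinna's lemma on the logarithmic derivative.

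\section{\bf Preliminaries}

We write $z^2=z\cdot z$, $\Delta$ for the holomorphic Laplacian, and $B(p,t)$ for an open \emph{complex} ball. In Lemmas \ref{gevrey}--\ref{decay} we fix $0<r<1$ and put $r_1=(1+2r)/3$, $r_2=(2+r)/3$. There $C$ denotes constants depending only on $n$ and $r$.

Let $V$ be holomorphic on a convex domain. The equation for $K$ means that
\begin{equation}\label{rec}
(j+(z-w)\cdot\nabla_z)u_j=(-\Delta_z+V(z))u_{j-1},\qquad j\ge1 .
\end{equation}
The only holomorphic solution of $(j+(z-w)\cdot\nabla_z)u=\phi$ is
\begin{equation}\label{solve}
u(z)=\int_0^1s^{j-1}\phi(w+s(z-w))\,ds .
\end{equation}
So $A$ exists and is unique. Adding a constant $M$ to $V$ multiplies $A$ by $e^{M\tau}$.

\begin{lem}\label{formula}
Let $Q_s=\sum_{i,i'=1}^k(\min(s_i,s_{i'})-s_is_{i'})\nabla_{\zeta_i}\cdot\nabla_{\zeta_{i'}}$. Then
\begin{equation}\label{uj}
u_j(z,w)=\sum_{k+l=j}\ \int_{0<s_1<\dots<s_k<1}\frac{(-Q_s)^l}{l!}\prod_{i=1}^kV(\zeta_i)\Big|_{\zeta_i=w+s_i(z-w)}ds .
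\end{equation}
In particular $u_j(z,w)=u_j(w,z)$, and $u_j(z,\bar z)$ is real if $V(\bar z)=\overline{V(z)}$.
\end{lem}
\pf Finite sums of exponentials are dense among the holomorphic functions on a convex domain, so we may assume that $V$ is such a sum. Define $A$ and $K$ by \eqref{uj}, and put $t_i=\tau s_i$. The part of $K$ of degree $k$ in $V$ is a combination of the integrals over $0<t_1<\dots<t_k<\tau$ of
$$\tau^{-n/2}\exp\Big(\frac{(z-w+2\sum t_i\kappa_i)^2}{4\tau}+\sum\kappa_i\cdot w-\sum\min(t_i,t_{i'})\,\kappa_i\cdot\kappa_{i'}\Big).$$
This integrand is annihilated by $\partial_\tau+\Delta_z$. At $t_k=\tau$ it equals $e^{\kappa_k\cdot z}$ times the integrand with $k-1$ variables. Hence $(\partial_\tau+\Delta_z)K=VK$, which proves \eqref{uj}. The substitution $s_i\mapsto1-s_{k+1-i}$ gives the symmetry, and the last assertion follows. \qed

\begin{lem}\label{gevrey}
Let $x\in\R^n$ and suppose that $|V|\le v^2$ on $B(x,1)$. Let $|y|\le r$ and $\sigma^2=r_1^2-|y|^2$. If $z$ and $w$ are within $(1-r_2)/2$ of $x+iy$ and $x-iy$ respectively, then
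$$|u_j(z,w)|\le j!\,\sigma^{-2j}e^{Cv}.$$
\end{lem}
\pf The matrix of $Q_s$ is the covariance of the Brownian bridge, so it has a real symmetric square root $(\beta_{ii'})$. For $\omega\in(\C^n)^k$ put
$$\psi(\omega)=\prod_iV\Big(\zeta_i+\sum_{i'}\beta_{ii'}\omega_{i'}\Big).$$
Then $Q_s^l\prod V(\zeta_i)=\Delta^l\psi(0)$, and $|\sum_{i'}\beta_{ii'}\omega_{i'}|\le\sqrt{s_i(1-s_i)}\,|\omega|$. Put $\sigma_2^2=r_2^2-|y|^2$. By Cauchy--Schwarz,
$$|2s-1||y|+2\sqrt{s(1-s)}\,\sigma_2\le r_2 .$$
So for $|\omega|\le2\sigma_2$ all arguments of $V$ lie in $B(x,1)$, and $|\psi|\le v^{2k}$.

By Pizzetti's formula, the mean of $\psi(t\omega)$ over real unit vectors $\omega$ is
$$\sum_l\frac{t^{2l}\Delta^l\psi(0)}{4^l\,l!\,(nk/2)_l}.$$
Cauchy's inequality in $t$ gives $|\Delta^l\psi(0)|/l!\le(nk/2)_l\,\sigma_2^{-2l}v^{2k}$. Take $\theta=r_1^2/r_2^2$. The binomial series shows that $(nk/2)_l\le l!\,\theta^{-l}(1-\theta)^{-nk/2}$. Moreover $\theta\sigma_2^2\ge\sigma^2$, $\sigma\le1$ and $l!\le j!/k!$. The simplex has volume $1/k!$, so
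$$|u_j|\le j!\,\sigma^{-2j}\sum_k\frac{((1-\theta)^{-n/2}v^2)^k}{k!^2}\le j!\,\sigma^{-2j}e^{Cv}.\qed$$

The next lemma is the source of positivity.

\begin{lem}\label{pos}
There is $\delta=\delta(n,r)\in(0,1]$ with the following property. Let $V$ be holomorphic on $B(x,1)$, real at real points, and $|V-v^2|\le v^2/2$ with $v>0$. Then $u_j(x+iy,x-iy)>0$ for $|y|\le r$ and $j\le\delta v$.
\end{lem}
\pf Fix $w=x-iy$ and write $\log A=\sum_{j\ge1}S_j\tau^j$. Then $S_1=u_1$ is the mean of $V$ on the segment $[w,z]$, and for $j\ge2$
$$(j+(z-w)\cdot\nabla)S_j=-\Delta S_{j-1}-\sum_{k+l=j-1}\nabla S_k\cdot\nabla S_l .$$
We use the Nagumo norms
$$\|\phi\|_{(p)}=\sup_{r\le t<1}(1-t)^p\sup_{|z-x|\le t}|\phi(z)|.$$
Cauchy's inequality gives $\|\partial_i\phi\|_{(p+1)}\le e(p+1)\|\phi\|_{(p)}$. Put $b_j=j\|S_j\|_{(2j-2)}$. By \eqref{solve},
$$b_1\le2v^2,\qquad b_j\le C\Big(jb_{j-1}+\sum_{k+l=j-1}b_kb_l\Big).$$
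Since $\sum_{k+l=j-1}(kl)^{-2}\le Cj^{-2}$, induction yields $b_j\le2v^2(K_0v)^{j-1}j^{-2}$ for $j\le v$, if $K_0=K_0(n,r)$ is large enough.

Now evaluate at $z=x+iy$, where all $u_j$ and $S_j$ are real. With $K_1=K_0(1-r)^{-2}$ we have $S_1\ge v^2/2$ and $j|S_j|\le2v^2(K_1v)^{j-1}$ for $j\le v$. Differentiating $A=\exp(\sum S_j\tau^j)$ gives
$$ju_j=\sum_{l=1}^jlS_lu_{j-l}.$$
Take $\delta=\min(1,1/(36K_1))$. We claim that $ju_j\ge v^2u_{j-1}/4>0$ for $1\le j\le\delta v$. If this holds for smaller indices, then $0<u_{j-l}\le(4j/v^2)^{l-1}u_{j-1}$. Therefore
$$ju_j\ge v^2u_{j-1}\Big(\frac12-2\sum_{l\ge2}(4K_1\delta)^{l-1}\Big)\ge\frac{v^2u_{j-1}}4 .\qed$$

We also need decay of band limited functions in the complex domain. We use the standard interior analyticity estimate (see \cite{MN}):

\smallskip
\noindent(E) \emph{There are $c,C_d>0$, depending only on $d$, with the following property. If $U$ is holomorphic and $|U|\le1$ on $B(0,1)\subset\C^d$, then every $L^2$ solution of $\Delta u=Uu$ on the real unit ball extends holomorphically to $B(0,c)$, and $|u|\le C_d\|u\|_{L^2}$ there.}
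\smallskip

Let $X_\Lambda$ be the spectral subspace of $H$ for $(-\infty,\Lambda]$, and put $G^*(x)=\sup_{B(x,r_1)}|G|$.

\begin{lem}\label{decay}
For each $N>0$ there is $\epsilon=\epsilon(n,r,N)>0$ with the following property. Let $V$ be holomorphic on $\Omega_1$, with
\begin{equation}\label{slow1}
V(x)\ge1,\qquad|V(x+\zeta)-V(x)|\le\epsilon V(x)\qquad(x\in\R^n,\ |\zeta|<1),
\end{equation}
and put $v(x)=\sqrt{V(x)}$. Then every $g\in X_\Lambda$ extends holomorphically to $\Omega_{r_1}$, and $\|e^{Nv}G^*\|_2\le C_\Lambda\|g\|_2$.
\end{lem}
\pf Cauchy's inequality gives $|\nabla v|\le\epsilon v/2$ on $\R^n$. We first apply Agmon's method \cite{Ag}. Suppose that $\epsilon N'\le1$, and let $\phi=\min(N'v,k)$. Let $a_k<\infty$ be the norm of $e^\phi:X_\Lambda\to L^2$. As $|\nabla\phi|^2\le V/2$, for $g\in X_\Lambda$ we have
$$\tfrac12\int Ve^{2\phi}|g|^2\le\int(V-|\nabla\phi|^2)e^{2\phi}|g|^2\le\re(Hg,e^{2\phi}g)\le\Lambda a_k^2\|g\|_2^2 .$$
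Splitting $\R^n$ according to whether $V\ge4\Lambda$, we get $2\Lambda a_k^2\le\Lambda a_k^2+2\Lambda e^{4N'\sqrt\Lambda}$. Letting $k\to\infty$ gives
\begin{equation}\label{agmon}
\|e^{N'v}g\|_2\le C_\Lambda\|g\|_2\qquad(g\in X_\Lambda).
\end{equation}

The function $u(t,x)=\cosh(t\sqrt H)g(x)$ solves $\Delta_{t,x}u=Vu$ on $\R^{n+1}$. We extend it by iterating (E), as in \cite{DF}. Let $L=3+1/c$ and assume that $\epsilon L\le1/2$. Fix $x_0$ and put
$$p_0=(0,x_0),\qquad v_0=v(x_0),\qquad h=(1-r_1)/(2v_0).$$
For $|x-x_0|\le L$ and $|y|<1$ we have $v(x)\ge v_0/2$ and $|V(x+iy)|\le4v_0^2\le h^{-2}$.

Suppose that $u$ is holomorphic and bounded on the set $|\re p-p_0|<L'$, $|\im p|<s$, where $L'\le L$ and $s\le r_1$. Apply (E), rescaled by $h$, on the translates of $\R^{n+1}$ through its points. This replaces $(L',s)$ by $(L'-h,s+ch)$ and multiplies the bound by a constant. The local extensions agree because all the sets involved are convex.

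We start from the real ball of radius $L$, where the first step costs $Ch^{-(n+1)/2}$. After $\lceil r_1/(ch)\rceil\le Cv_0$ steps we reach $s\ge r_1$ with $L'\ge2$. Thus $g$ extends to $\Omega_{r_1}$, and $G^*(x_0)\le e^{Cv_0}\|u\|_{L^2(|p-p_0|<L)}$. Consequently
$$e^{2Nv_0}G^*(x_0)^2\le\int_{|p-p_0|<L}e^{4(N+C)v(x)}|u(t,x)|^2\,dt\,dx .$$
Integrate in $x_0$ and use \eqref{agmon} with $N'=2(N+C)$. \qed

The last lemma is needed only for the converse.

\begin{lem}\label{logder}
Let $u$ and $V$ be holomorphic on $B(0,2\delta)\subset\C^d$, with $\Delta u=Vu$. Suppose that $|u|\le e^N$, where $N\ge1$, and that $|u(p)|\ge1$ for some $|p|\le\delta$. Then $|V|\le C(d,\delta)N^2$ on $B(0,\delta)$.
\end{lem}
\pf Let $\psi=\log|u|$. The function $\psi/N$ is subharmonic, at most $1$, and nonnegative at $p$. Such functions form a bounded set in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}. Hence their Riesz measures have locally bounded mass, and the Riesz decomposition gives $\|\nabla\psi\|_{L^1(B(0,3\delta/2))}\le CN$.

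Let $t=\delta/(8N)$, and let $\psi_t(z)$ be the mean of $\psi$ over $B(z,t)$. Since $\psi\le\psi_t$,
$$\sup_{B(z,t)}\psi\le\psi_t(z)+Ct^{1-2d}\int_{B(z,2t)}|\nabla\psi| .$$
Cauchy's inequality for $\Delta u$ therefore gives, for almost every $z\in B(0,5\delta/4)$,
$$\log|V(z)|\le\log(Ct^{-2})+\psi_t(z)-\psi(z)+Ct^{1-2d}\int_{B(z,2t)}|\nabla\psi| .$$
Average this over $B(z_0,\delta/4)$, where $|z_0|<\delta$. The terms after the first contribute $O(tN)=O(1)$. As $\log|V|$ is subharmonic, $\log|V(z_0)|\le2\log N+C$. \qed

\section{\bf The main results}

We first construct the formulas and then prove the converse.

\medskip
\noindent{\bf Proof of Theorem \ref{explicit}:} By scaling, assume that $R=1$. Replacing $V$ by $V+M$ and $\gamma$ by $e^{-M\tau}\gamma$ changes neither $W$ nor $m(H)$. So we may assume \eqref{slow1}, with $\epsilon\le1/4$. For $0<s\le r^2$ define
$$e_\nu=\frac{(s-|y|^2)_+^\nu}{\Gamma(\nu+1)},\qquad W_a(s,z)=\pi^{-n/2}\sum_ju_j(z,\bar z)\,e_{a+j},$$
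where $e_\nu=0$ for $|y|^2\ge s$. Since $(s-|y|^2)/\sigma^2\le r^2/r_1^2<1$, Lemma \ref{gevrey} gives
\begin{equation}\label{Wbound}
|W_a(s,z)|\le C_a(s-|y|^2)_+^a\,e^{Nv(x)},\qquad N=N(n,r).
\end{equation}
If $a>2$, the same lemma and Cauchy's inequality show that $W_a$ is $C^2$ in $(s,z)$, with derivatives $O(e^{Nv})$. We take $\epsilon$ so small that Lemma \ref{decay} holds for this $N$.

\smallskip
\emph{Proof of} (i). Let $a>2$. Write $w=\bar z$ and $H_w=-\sum\partial_{\bar z_i}^2+V(\bar z)$. From $s-|y|^2=s+(z-w)^2/4$ we get $\frac14(z-w)^2e_{\nu-1}=(\nu-s\partial_s)e_\nu$. Hence
\begin{align*}
H_w(u_je_{a+j+1})={}&e_{a+j+1}H_wu_j-e_{a+j}\,(j+(w-z)\cdot\nabla_w)u_j\\
&+(s\partial_s-b)(u_je_{a+j}).
\end{align*}
By \eqref{rec} and the symmetry of $u_j$, the first two terms telescope when we sum over $j$. Thus
\begin{equation}\label{pde}
H_wW_{a+1}=(s\partial_s-b)W_a,\qquad\partial_sW_{a+1}=W_a .
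\end{equation}

Fix $f\in L^2$ with $\hat f$ compactly supported. For $g\in X_\Lambda$ put
$$T_a(s,g)=\int F\,\overline G\,W_a(s,\cdot)\,dx\,dy .$$
We have $\partial_{\bar z}F=0$, and $H_w\overline G$ is the conjugate of the extension of $Hg$. Lemma \ref{decay}, applied to $g$ and $Hg$, together with Cauchy's inequality justifies integrating by parts. So \eqref{pde} gives
$$(s\partial_s-b)T_a(s,g)=T_{a+1}(s,Hg)=\int_0^sT_a(t,Hg)\,dt .$$
Let $Y(s,g)=s^{-b}T_a(s,g)$. The substitution $y=\sqrt s\,\omega$ shows that $Y$ is continuous in $s$, that $|Y(s,g)|\le C'\|g\|_2$ on $X_\Lambda$, and that $Y(0+,g)=(f,g)/\Gamma(b+1)$. Therefore
$$Y(s,g)=\frac{(f,g)}{\Gamma(b+1)}+\int_0^st^{-b-1}\int_0^t\theta^{\,b}\,Y(\theta,Hg)\,d\theta\,dt .$$
After $j$ iterations the remainder is $O(\Lambda^j/(j!\,(b+1)_j))$. It follows that
\begin{equation}\label{ident}
T_a(s,g)=\sum_j\frac{s^{j+b}\,(f,H^jg)}{j!\,\Gamma(j+b+1)} .
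\end{equation}
For every $a>-1$ the function $T_a$ is continuous in $s$ and is the third derivative of $T_{a+3}$. Hence \eqref{ident} holds for all $a>-1$.

Write $\gamma=\sum\gamma_l\tau^l$. For $l\ge2$ we have $\Gamma(j+a+l+1)\ge j!\,(l-1)!$. So $W=\sum\gamma_lW_{a+l}(r^2,\cdot)$, the double series converges absolutely, and $W$ satisfies a bound of the form \eqref{Wbound}. Summing \eqref{ident} gives
\begin{equation}\label{polar}
\int_{\Omega_r}F\,\overline G\,W\,dx\,dy=(f,m(H)g).
\end{equation}

Let $\mathcal A$ be the space of holomorphic functions in $L^2(\Omega_r,(r^2-|y|^2)^a)$. By the Paley--Wiener theorem,
$$\|F\|_{\mathcal A}^2=\int|\hat f(\xi)|^2\int_{|y|<r}e^{-2y\cdot\xi}(r^2-|y|^2)^a\,dy\,d\xi\ \ge\ c\|f\|_2^2 ,$$
and the functions with $\hat f$ compactly supported are dense in $\mathcal A$. By Lemma \ref{decay}, both sides of \eqref{polar} are continuous in $F\in\mathcal A$. So \eqref{polar} holds for every $F\in\mathcal A$ and every band limited $g$. Band limited functions belong to $\mathcal A$, and (i) follows.

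\smallskip
\emph{Proof of} (ii). The holomorphic functions in $L^2(\Omega_r,W)$ now form a Hilbert space $\mathcal A_W$, continuously included in $\mathcal A$. By (i),
$$(g,m(H)g)=\|G\|_{\mathcal A_W}^2\ge c\|g\|_2^2$$
for band limited $g$. Hence $m\ge c$ on the spectrum, and by density holomorphic extension is an isometry from $\mathcal H_m$ into $\mathcal A_W$. If $F\in\mathcal A_W$ is orthogonal to its range, then \eqref{polar} shows that $f$ is orthogonal to every band limited function. So $F=0$ and the isometry is onto. This proves \eqref{G}, including the case where both sides are infinite.

\smallskip
\emph{Proof of} (iii). After adding $M$ to $V$, we must prove the lower bound for $\gamma=1$ when \eqref{slow1} holds and $\inf V$ is large. Fix $z=x+iy\in\Omega_r$ and put
$$\rho^2=r^2-|y|^2,\qquad\beta^2=(1-2\epsilon)V(x),\qquad v_1^2=2\epsilon V(x).$$
The potential $U=V-\beta^2$ satisfies $|U-v_1^2|\le v_1^2/2$ on $B(x,1)$. Let $u_j^U$ be its coefficients at $(z,\bar z)$. Since $A=e^{\beta^2\tau}\sum u_j^U\tau^j$,
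$$\pi^{n/2}W(z)=\sum_ju_j^U\,\Phi_{a+j},\qquad\Phi_\nu=\B_\nu[e^{\beta^2\tau}](\rho^2)=(\rho/\beta)^\nu I_\nu(2\beta\rho).$$
Let $J=\lfloor\delta v_1\rfloor$, which is large when $\inf V$ is large. By Lemma \ref{pos}, the terms with $j\le J$ are positive, and the first of them is $\Phi_a$.

To estimate the remaining terms, note that $\Phi_{\nu+1}\le\rho^2\Phi_\nu/(\nu+1)$ for $\nu>-1$, by termwise comparison. Also $\Phi_{\nu+1}\le\Phi_\nu/\beta$ for $\nu\ge0$, because $I_{\nu+1}\le I_\nu$ and $\rho\le1$. Apply the second inequality to $\Phi_{a+i}/\Phi_{a+i-1}$ for $2\le i\le J$, and the first for the other $i$. For $j>J$ this gives
$$j!\,\frac{\Phi_{a+j}}{\Phi_a}\le\frac1{a+1}\Big(\frac J\beta\Big)^{J-1}\frac jJ\,\rho^{2(j-J)} .$$
Now $J/\beta\le2\sqrt\epsilon$, $v_1\le2J/\delta$, $\rho/\sigma\le r/r_1$ and $\sigma^2\ge r_1^2-r^2$. Lemma \ref{gevrey}, applied to $U$, yields
$$\sum_{j>J}|u_j^U|\,\Phi_{a+j}\le\frac{C^J(2\sqrt\epsilon)^{J-1}}{a+1}\,\Phi_a,\qquad C=C(n,r).$$
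Choose $\epsilon$ so that $4C\sqrt\epsilon\le1$. For large $J$ the right side is then at most $\Phi_a/2$, and so
$$\pi^{n/2}W(z)\ge\frac{\Phi_a}2\ge\frac{\rho^{2a}}{2\Gamma(a+1)} .$$
The formula for $m$ is the power series of $I_b$, and its asymptotic form is classical. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}(a):} Suppose that $\re V\ge-C$ on $\Omega_{R'}$. The Borel--Carath\'eodory inequality on complex lines through $x$ gives
\begin{equation}\label{BC}
|V(x+\zeta)-V(x)|\le\frac{2|\zeta|}{R'-|\zeta|}\,(V(x)+C),\qquad|\zeta|<R' .
\end{equation}
So \eqref{slow} holds with $\epsilon=\epsilon(n,1/2)$ and $R=\epsilon R'/3$. Theorem \ref{explicit} gives a formula of radius $\epsilon R'/6$, and we may take $c_n=\epsilon/6$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}(b):} Scaling and adding a constant to $V$ preserve the form of $m$, so we may assume that $r=1$ and $V\ge1$. Let $U_\xi$ be multiplication by $e^{i\xi\cdot x}$. Since $|e^{i\xi\cdot z}|\le e^{|\xi|}$ on $\Omega_1$, \eqref{G} implies
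\begin{equation}\label{mult}
\|U_\xi f\|_m\le e^{|\xi|}\|f\|_m .
\end{equation}
Below, $C_0$ denotes absolute constants and $C_n'$ constants depending only on $n$. Constants $C$ may also depend on $m$, but not on points of $\R^n$.

\smallskip
\emph{Step 1: $V$ is holomorphic on $\Omega_1$.} For band limited $g$, write $HG$ for the extension of $Hg$. Fix $z_0\in\Omega_1$. Among the nonzero band limited functions choose one whose extension $F_0$ vanishes at $z_0$ to the least order $k$. On $\R^n$ we have $Vg=Hg+\Delta g$ for band limited $g$. Hence on $\Omega_1$
$$F_0\cdot HG=(HF_0+\Delta F_0)\,G-F_0\,\Delta G .$$
So the right side vanishes at $z_0$ to order at least $2k$.

By the closed graph theorem, extension is continuous from $\mathcal H_m$ to the holomorphic functions on $\Omega_1$. By density, the right side therefore vanishes to order at least $2k$ for every $g\in\mathcal H_m$. By \eqref{mult} we may take $G=e^{i\xi\cdot z}F_0$, and the right side becomes
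$$e^{i\xi\cdot z}F_0\,(HF_0+|\xi|^2F_0-2i\xi\cdot\nabla F_0).$$
Thus $\nabla F_0$ vanishes at $z_0$ to order at least $k$, which forces $k=0$. The meromorphic function $(HF_0+\Delta F_0)/F_0$ equals $V$ at real points, so it does not depend on $F_0$. We have shown that it is holomorphic at every $z_0$.

\smallskip
\emph{Step 2: a uniform bound for extensions.} Let $\Pi_k$, $k\ge1$, be the spectral projection of $\sqrt H$ for $[k,k+1)$, and let $|\xi|=1$. For $j\ge k$, \eqref{mult} and the asymptotics of $m$ give $\|\Pi_jU_\xi\Pi_k\|\le Ce^{-7(j-k)/8}$. For large $k$ the constant can be taken absolute. The case $j<k$ follows by taking adjoints. Using $1/\min(j,k)\le(1+|j-k|)/k$, we get for all $j,k$
$$\|\Pi_jU_\xi\Pi_k\|\le(C_0+C/k)\,e^{-3|j-k|/4}.$$
Writing $[H,U_\xi]=[H-k^2,U_\xi]$, we also see that
$$\|\Pi_j[H,U_\xi]\Pi_k\|\le C_0k(1+|j-k|)^2\,\|\Pi_jU_\xi\Pi_k\| .$$
With $D=-i\nabla$ we have $2\xi\cdot D+1=U_{-\xi}[H,U_\xi]$. Composing the two estimates, and using $1/l\le(1+|l-k|)/k$ for the intermediate index, we obtain
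$$\|\Pi_j(\xi\cdot D)\Pi_k\|\le(C_0k+C)\,e^{-|j-k|/2}.$$

Put $[f]_s=\sum_ke^{sk}\|\Pi_kf\|_2$. For $0\le s<s'\le1/4$ it follows that
$$[\xi\cdot Df]_s\le\Big(\frac{C_0}{s'-s}+C\Big)[f]_{s'} .$$
Applying this $l$ times with $s'-s=1/(4l)$ gives
$$\|(\xi\cdot D)^lf\|_2\le(C_0l+C)^l[f]_{1/4}\le C\,(eC_0)^l\,l!\,[f]_{1/4}.$$
By Taylor's formula there is an \emph{absolute} constant $\delta\in(0,1/4)$ such that $\|F(\cdot+iy)\|_2\le C[f]_{1/4}$ for $|y|\le4\delta$. The mean value property now gives
\begin{equation}\label{bern}
\sup_{\Omega_{2\delta}}|F|\le Ce^{L/4}\|f\|_2\qquad(f\in X_{L^2},\ L\ge1).
\end{equation}

\smallskip
\emph{Step 3: the bound on $V$.} Fix $x_0\in\R^n$. Let $h$ be the largest number in $(0,\delta]$ with $\max_{|x-x_0|\le h}V\le h^{-2}$. There is a test function $\chi$ supported in this real ball with $\|\chi\|_2=1$ and $(H\chi,\chi)\le L^2/4$, where $L=C_n'/h$. Its projection $f$ on $X_{L^2}$ satisfies $(f,\chi)=\|f\|_2^2\ge3/4$. Hence $|f(x_1)|\ge1/C_n'$ at some point with $|x_1-x_0|\le h$.

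Let $u(t,z)$ be the extension of $\cosh(t\sqrt H)f/f(x_1)$. It is holomorphic on $B((0,x_0),2\delta)\subset\C^{n+1}$ and satisfies $\Delta_{t,z}u=Vu$ and $u(0,x_1)=1$. By \eqref{bern}, $|u|\le Ce^{2L}$ on this ball. Lemma \ref{logder} gives $|V|\le C_n'h^{-2}+C$ on $B(x_0,\delta)$. By the Schwarz lemma,
\begin{equation}\label{schwarz}
|V(x_0+\zeta)-V(x_0)|\le|\zeta|\,(C_n'h^{-2}+C),\qquad|\zeta|<\delta .
\end{equation}
If $h<\delta$, then $\max_{|x-x_0|\le h}V=h^{-2}$. If moreover $h$ is below a threshold independent of $x_0$, then \eqref{schwarz} gives $V(x_0)\ge h^{-2}/2$. So in all cases $h^{-2}\le2V(x_0)+C$.

Inserting this in \eqref{schwarz}, we find that $\re V(x_0+\zeta)\ge-C$ for $|\zeta|<\min(\delta,1/(2C_n'))$. This radius depends only on $n$, and $x_0$ was arbitrary. Hence $R(V)\ge1/C_n$, as required. \qed

\section{\bf Some consequences}

We first recover the Hermite formula. In \cite{T2} it is stated for the operators
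$$\pi(z,w)F(\xi)=e^{i(z\cdot\xi+z\cdot w/2)}F(\xi+w),$$
as a formula for the mean of $\|\pi(z,w)F\|_2^2$ over an orbit of $Sp(n,\R)\cap O(2n,\R)$. Put $\eta=\im z$ and $y=\im w$. A translation of the variable gives
$$\|\pi(z,w)F\|_2^2=e^{\re w\cdot\eta-\re z\cdot y}\int_{\R^n}e^{-2\eta\cdot x}|F(x+iy)|^2\,dx .$$
The group preserves the first factor and is transitive on spheres in $(\eta,y)$. So that formula is \eqref{herm}.

\begin{cor}
Formula \eqref{herm} holds for every $F$ holomorphic on $\Omega_r$, the two sides being finite or infinite together.
\end{cor}
\pf The potential $V=|x|^2$ has $R(V)=\infty$, so by \eqref{BC} it satisfies \eqref{slow} for all $R$ and $\epsilon$. Mehler's formula gives
$$A(\tau;z,\bar z)=\Big(\frac{2\tau}{\sinh2\tau}\Big)^{n/2}\exp\big(|x|^2\tanh\tau-|y|^2(\coth\tau-1/\tau)\big).$$
In Theorem \ref{explicit} take
$$a=\frac n2-1,\qquad\gamma(\tau)=e^{r^2(\coth\tau-1/\tau)}\Big(\frac{\sinh\tau}\tau\Big)^{n-2}.$$
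For $\phi$ holomorphic near $0$, Hankel's formula reads
$$\B_a[\phi](s)=\frac1{2\pi i}\int e^{sp}p^{-a-1}\phi(1/p)\,dp,$$
the contour being taken far from the origin. Substitute $q=\coth\tau$, where $\tau=1/p$, so that $dq=(\tau/\sinh\tau)^2dp$. With $\rho^2=r^2-|y|^2$ we get
$$\pi^{n/2}W=\frac1{2\pi i}\int e^{\rho^2q+|x|^2/q}q^{-n/2}\,dq=\sum_j\frac{|x|^{2j}\rho^{2j+n-2}}{j!\,\Gamma(j+n/2)},$$
$$m(2k+n)=\frac1{2\pi i}\int\frac{e^{r^2q}(q+1)^k}{(q-1)^{k+n}}\,dq=\frac{r^{2n-2}\,k!}{(k+n-1)!}\,L_k^{n-1}(-2r^2)e^{r^2}.$$
In particular, the lower bound in Theorem \ref{explicit}(ii) holds.

On $S_r$ the variable $y$ has density $(n-1)!\,r^{2-2n}\pi^{-n/2}\rho^{n-2}/\Gamma(n/2)$. The mean of $e^{-2\eta\cdot x}$ over $|\eta|=\rho$ is $\Gamma(n/2)\sum_j(|x|\rho)^{2j}/(j!\,\Gamma(j+n/2))$. So the left side of \eqref{herm} equals $(n-1)!\,r^{2-2n}\int|F|^2W$, and \eqref{G} completes the proof. \qed

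\medskip
Next we describe the image of the Poisson semigroup and give orthogonality relations. For the Hermite operator compare \cite{GT} and \cite[Section 4]{T2}.

\begin{cor}
Let $V\ge1$ and $R(V)=\infty$. For $r>0$ and $a>-1$ let $W$ and $m$ be as in Theorem \ref{explicit}(iii).
\begin{itemize}
\item[(a)] A function $f$ has the form $H^{(2a+n+1)/8}e^{-r\sqrt H}\varphi$ with $\varphi\in L^2(\R^n)$ if and only if it extends holomorphically to $\Omega_r$ with $\int_{\Omega_r}|F|^2W<\infty$.
\item[(b)] If $H$ has an orthonormal basis of eigenfunctions $\phi_k$ with eigenvalues $\lambda_k$, then their extensions form an orthogonal basis of this weighted Bergman space, and
$$\int_{\Omega_r}\phi_j(z)\overline{\phi_k(z)}\,W(z)\,dx\,dy=m(\lambda_k)\,\delta_{jk}.$$
\end{itemize}
\end{cor}
\pf Theorem \ref{explicit} applies for every $r$, by \eqref{BC}. On $[1,\infty)$ the function $m(\lambda)^{1/2}$ is comparable to $\lambda^{-(2a+n+1)/8}e^{r\sqrt\lambda}$, which gives (a). Part (b) holds because extension is unitary on $\mathcal H_m$. \qed

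\medskip
We end with examples. If $V$ is a real polynomial whose top homogeneous part is positive away from the origin, then $R(V)=\infty$. So the last corollary applies, after adding a constant, to all these anharmonic oscillators.

If $V$ is holomorphic and bounded on $\Omega_R$, then \eqref{slow} holds for every $\epsilon$, and there is a formula of every radius $r<R$. In particular, let $V$ be real analytic and periodic with respect to a lattice, and let $\Omega_{R_0}$ be the largest tube to which it extends. Then a Gutzmer formula exists for every $r<R_0$. By Theorem \ref{main}(b), none exists for $r>R_0$.

Analyticity alone is not enough. The entire potential $\cosh x$ on $\R$ has $R(V)=\pi/2$, so it has Gutzmer formulas of small radii but not of large ones. The potential $x_1^2x_2^2$ on $\R^2$ takes the value $-x_1^2y_2^2$ at $(x_1,iy_2)$. Hence $R(V)=0$, and it has no Gutzmer formula of any radius.

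\end{document}
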